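\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the existence of hylomorphic solitary waves in
Klein-Gordon and Klein-Gordon-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A solution of a field equation is called a \textit{solitary wave} when its
energy stays concentrated instead of dispersing, and a \textit{vortex} when it
also carries angular momentum. The solitary waves obtained by minimizing the
energy at fixed charge are called \textit{hylomorphic}. Coleman's $Q$-balls
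\cite{Col} are the basic example.

The main result of Benci and Fortunato in \cite{BF} is an abstract theorem
which gives such minimizers for an open set of charges. They apply it to
$Q$-balls and planar vortices of the nonlinear Klein-Gordon equation (NKG), and
to the nonlinear Klein-Gordon-Maxwell equations (NKGM). The difficulty is that
the charge is not weakly continuous. In this and related problems it has been
overcome in three ways:

\begin{itemize}
\item By the Palais-Smale condition. One passes to an almost critical
minimizing sequence, keeps its frequencies below the mass, estimates the
Lagrange multipliers, and proves strong convergence. This is the method of
\cite{BF}; see also \cite{Bon} and, for systems, \cite{Gar}.

\item By reduction to a problem with prescribed $L^{2}$ norm, for which a
separate compactness theorem is used \cite{BBBM,BBBS}.

\item By penalizing the ratio energy/charge and splitting the minimizing
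sequences \cite{BF11}.
\end{itemize}

\noindent The last two methods work under different hypotheses and can also
deal with translation invariance.

Here we prove the abstract theorem of \cite{BF}, with the same hypotheses and
the same set of charges, by weak lower semicontinuity alone. The energy at
fixed charge lies above a family of weakly lower semicontinuous functionals,
one for each trial frequency between $0$ and the mass. Two members of this
family suffice to show that the weak limit of a minimizing sequence is a
minimizer. We need neither Ekeland's principle nor Palais-Smale sequences, and
we never have to prove that the sequence or its frequencies converge strongly.

The whole proof is in Section \ref{s:abs}. Its starting point, identity
(\ref{square}), is the completion of the square used in the physics of
$Q$-balls (see e.g.\ \cite{Kus}). The elimination of the frequency appears in
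\cite{Bon,BBBS}. The argument is akin to those which let the weak limit lose
mass in problems with an $L^{2}$ constraint \cite{JS,BM}.

Sections \ref{s:Q}--\ref{s:M} and the Appendix recover the three applications
of \cite{BF}. Since the minimization uses no derivatives, we can also remove the
growth condition imposed there on the potential. As in \cite{BF}, orbital
stability is not proved; for $Q$-balls see \cite{BBBM}.

\section{Hylomorphic waves}

A Lagrangian field equation which is invariant under time translations and
changes of phase conserves an energy $E$ and a charge $H$, called the
\textit{hylenic charge}. We use the following terminology.

\begin{definition}
A standing wave of charge $\sigma$ is hylomorphic in a class of states if it
minimizes $E$ among the states of that class with $H=\sigma$.
\end{definition}

For $Q$-balls the class will be the whole phase space. For vortices and for
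(NKGM) it will be the class of symmetric states in which the minimization is
carried out in \cite{BF}. In each case the problem reduces to one for a profile
$u$ and a frequency $\omega$.

\section{The abstract theorem}\label{s:abs}

Let $X$ be a real Hilbert space, let $L_{0},L_{1}:X\to X'$ be bounded linear
operators, and let $N_{0},N_{1}:X\to\R$ be differentiable. Assume that
$\langle L_{1}u,u\rangle^{1/2}$ is an equivalent norm on $X$. Set
\[
J(u)=\tfrac12\langle L_{1}u,u\rangle+N_{1}(u),\qquad
K(u)=\tfrac12\langle L_{0}u,u\rangle+N_{0}(u),
\]
\[
E(u,\omega)=J(u)+\omega^{2}K(u),\qquad H(u,\omega)=2\omega K(u),
\]
and, for $\sigma>0$,
\[
M_{\sigma}=\{(u,\omega)\in X\times\R^{+}:H(u,\omega)=\sigma\}.
\]
Thus $M_{\sigma}$ is the graph of $\omega=\sigma/(2K(u))$ over the open set
$\{K>0\}$, and on it the energy equals
\[
E_{\sigma}(u)=J(u)+\frac{\sigma^{2}}{4K(u)}.
\]

The hypotheses of \cite{BF} are:

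\begin{itemize}
\item (H1) $J\geq0$, and if $(u_{n},\omega_{n})\in M_{\sigma}$ and $J(u_{n})$
is bounded, then $u_{n}$ is bounded.

\item (H2) $N_{0}':X\to X'$ is compact, and every weakly convergent sequence
$u_{n}$ satisfies
\begin{equation}
\langle N_{1}'(u_{n})-N_{1}'(u_{k}),u_{n}-u_{k}\rangle\to0
\quad\text{as }n,k\to\infty.\label{H2}
\end{equation}

\item (H3) $K\geq0$ and $K\not\equiv0$.
\end{itemize}

\begin{theorem}[Benci and Fortunato \cite{BF}]\label{main}
Assume (H1), (H2), (H3). Suppose that some $\bar u\in X$ satisfies
\begin{equation}
0<\frac{J(\bar u)}{K(\bar u)}<m^{2},\qquad\text{where}\quad
m^{2}=\inf\frac{\langle L_{1}u,u\rangle}{\langle L_{0}u,u\rangle}>0.
\label{hyl}
\end{equation}
Then there is a nonempty open set $\Sigma\subset(0,\infty)$ such that, for
every $\sigma\in\Sigma$, the minimum of $E$ on $M_{\sigma}$ is attained at a
point $(u_{0},\omega_{0})$ with $0<\omega_{0}<m$.
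\end{theorem}

Differentiating $E_{\sigma}$ at its minimum point $u_{0}$ gives the eigenvalue
problem which the standing waves have to solve:

\begin{theorem}
The minimizers in Theorem \ref{main} satisfy
$J'(u_{0})=\omega_{0}^{2}K'(u_{0})$.
\end{theorem}

From the definition of $m$ we use only the inequality
$m^{2}\langle L_{0}u,u\rangle\leq\langle L_{1}u,u\rangle$. (If the infimum is
$+\infty$, any sufficiently large finite $m$ will do.) Weak continuity and
semicontinuity are always meant along sequences.

One lemma is needed. For $N_{0}$ it is a classical fact.

\begin{lemma}\label{weak}
If (H2) holds, then $N_{0}$ and $N_{1}$ are weakly continuous.
\end{lemma}

\begin{pf}
Let $G$ be $N_{0}$ or $N_{1}$. Then
\begin{equation}
v_{n}\rightharpoonup u\quad\Longrightarrow\quad
\langle G'(v_{n}),v_{n}-u\rangle\to0.\label{pair}
\end{equation}
For $N_{0}$ this holds because $N_{0}'(v_{n})$ stays in a compact set. For
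$N_{1}$, apply (\ref{H2}) to the sequence $v_{1},u,v_{2},u,\dots$ and note that
$\langle N_{1}'(u),v_{n}-u\rangle\to0$.

Let $h_{n}\rightharpoonup0$ and $0<\varepsilon<1$. By the mean value theorem
there are points $v_{n}=u+t_{n}h_{n}$, with $\varepsilon<t_{n}<1$, such that
\[
G(u+h_{n})-G(u+\varepsilon h_{n})
=\frac{1-\varepsilon}{t_{n}}\,\langle G'(v_{n}),v_{n}-u\rangle.
\]
This tends to $0$ by (\ref{pair}). Hence
\[
\limsup_{n}|G(u+h_{n})-G(u)|\leq\sup_{n}|G(u+\varepsilon h_{n})-G(u)|.
\]
The right side tends to $0$ with $\varepsilon$, since $h_{n}$ is bounded and
$G$ is continuous.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Set
\[
\alpha=\inf_{K>0}\frac{J}{K},\qquad
\hat c=\frac{m^{2}+\alpha}{2m},\qquad
\Sigma=\bigcup_{K(v)>0}\{\sigma>0:E_{\sigma}(v)<\hat c\,\sigma\}.
\]
We have $0\leq\alpha<m^{2}$, and $J\geq\alpha K$ on all of $X$ because
$J,K\geq0$. The set $\Sigma$ is a union of open sets. Since
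$\hat c^{2}>\alpha$, some $v$ satisfies $J(v)<\hat c^{2}K(v)$, and then
$2\hat cK(v)\in\Sigma$. So $\Sigma$ is open and nonempty.

Fix $\sigma\in\Sigma$, so that $e:=\inf_{M_{\sigma}}E<\hat c\,\sigma$. Let
$(u_{n},\omega_{n})$ be a minimizing sequence. Since $0\leq J\leq E$, by (H1)
we may assume that $u_{n}\rightharpoonup u_{0}$. As
$\sigma=2\omega_{n}K(u_{n})$, for every real $t$ we have
\begin{equation}
E(u_{n},\omega_{n})
=J(u_{n})-t^{2}K(u_{n})+t\sigma+(\omega_{n}-t)^{2}K(u_{n}).\label{square}
\end{equation}
For $0\leq t\leq m$ the continuous quadratic form
$\langle(L_{1}-t^{2}L_{0})u,u\rangle$ is nonnegative, hence convex and weakly
lower semicontinuous. By Lemma \ref{weak}, $J-t^{2}K$ is weakly lower
semicontinuous too. Dropping the last term in (\ref{square}), we get
\begin{equation}
e\geq J(u_{0})-t^{2}K(u_{0})+t\sigma\qquad\text{for all }t\in[0,m].\label{key}
\end{equation}

First take $t=m$. Since $J\geq\alpha K$,
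\[
(m^{2}-\alpha)K(u_{0})\geq m\sigma-e>(m-\hat c)\,\sigma
=(m^{2}-\alpha)\frac{\sigma}{2m}.
\]
So $\omega_{0}:=\sigma/(2K(u_{0}))$ belongs to $(0,m)$, and
$(u_{0},\omega_{0})\in M_{\sigma}$. We may therefore take $t=\omega_{0}$ in
(\ref{key}), which gives
\[
e\geq J(u_{0})+\omega_{0}^{2}K(u_{0})=E(u_{0},\omega_{0}).
\]
Thus $(u_{0},\omega_{0})$ is a minimizer.
\end{pf}

\begin{remark}
The set of charges in \cite{BF} is defined by
$\inf_{M_{\sigma}}E/H<\inf_{\omega\geq m}E/H$. The last infimum is
$\inf_{\omega\geq m}\frac12(\alpha/\omega+\omega)=\hat c$, so that set is
exactly our $\Sigma$.
\end{remark}

\begin{remark}\label{ext}
Differentiability and (H2) entered the proof only through Lemma \ref{weak}.
Theorem \ref{main} holds, with the same proof, if both are replaced by
\begin{itemize}
\item (H2$'$) $N_{0}:X\to\R$ is weakly continuous and
$N_{1}:X\to\R\cup\{+\infty\}$ is weakly lower semicontinuous.
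\end{itemize}
\end{remark}

\section{$Q$-balls}\label{s:Q}

\subsection{The nonlinear Klein-Gordon equation}

Consider, for $\psi:\R\times\R^{d}\to\mathbb{C}$, the equation
\begin{equation}
\partial_{t}^{2}\psi-\Delta\psi+W'(\psi)=0.\tag{NKG}
\end{equation}
Here $W\in C^{1}([0,\infty))$, and we put $W(\psi)=W(|\psi|)$ and
$W'(\psi)=W'(|\psi|)\psi/|\psi|$. A state
$(\psi,\psi_{t})\in H^{1}\times L^{2}$ has energy and charge
\[
E=\int\Big[\tfrac12|\psi_{t}|^{2}+\tfrac12|\nabla\psi|^{2}+W(\psi)\Big]dx,
\qquad H=-\operatorname{Im}\int\psi_{t}\bar\psi\,dx.
\]
Write $W(s)=\frac12m^{2}s^{2}+N(s)$ and assume:

\begin{itemize}
\item (W-i) $W\geq0$;
\item (W-ii) $W$ is $C^{2}$ near $0$, $W(0)=W'(0)=0$ and $W''(0)=m^{2}>0$;
\item (W-iii) $N(s_{0})<0$ for some $s_{0}>0$.
\end{itemize}

\noindent These are the assumptions of \cite{BF} without the growth condition
(W-iiii).

\subsection{Existence of $Q$-balls}

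\begin{theorem}\label{thQ}
Let $d\geq3$ and assume (W-i), (W-ii), (W-iii). For every $\sigma$ in a nonempty
open set, (NKG) has a solution $u(x)e^{-i\omega t}$ of charge $\sigma$ which is
hylomorphic in $H^{1}\times L^{2}$. Here $u\geq0$ is radial and bounded, and
$0<\omega<m$.
\end{theorem}

To cover vortices at the same time, let either $d\geq3$ and $\ell=0$, or $d=2$
and $\ell\in\mathbb{Z}\setminus\{0\}$. With $r=|x|$, set
\[
\langle L_{1}u,u\rangle
=\int\Big[|\nabla u|^{2}+\Big(\frac{\ell^{2}}{r^{2}}+m^{2}\Big)u^{2}\Big]dx,
\qquad N_{1}(u)=\int N(u)\,dx,
\]
\[
\langle L_{0}u,u\rangle=\int u^{2}dx,\qquad N_{0}=0.
\]
Let $X$ be the space of radial $u\in H^{1}(\R^{d})$ with
$\langle L_{1}u,u\rangle<\infty$. By (W-i), $N_{1}$ takes values in
$\R\cup\{+\infty\}$. Dilations show that the constant in (\ref{hyl}) is the $m$
of (W-ii).

We use three standard facts. First, for $d\geq2$ the radial functions of
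$H^{1}(\R^{d})$ embed compactly in $L^{p}$ for $2<p<2^{\ast}$, where
$2^{\ast}=2d/(d-2)$, or $\infty$ if $d=2$ \cite{Str,BL}. Second, such functions
are continuous for $r>0$ and satisfy
\begin{equation}
u(R)^{2}\leq2\int_{R}^{\infty}|uu'|\,dr
\leq R^{1-d}\int_{R}^{\infty}(u'^{2}+u^{2})\,r^{d-1}dr.\label{rad}
\end{equation}
Third, $C_{0}^{\infty}(\R^{d}\setminus\{0\})$ is dense in $H^{1}(\R^{d})$ for
$d\geq2$.

\begin{lemma}\label{hyp}
Conditions (H1), (H2$'$), (H3) and (\ref{hyl}) hold. Moreover, the sublevels of
$J$ are bounded in $X$.
\end{lemma}

\begin{pf}
Clearly $J\geq0$ and (H3) holds.

\textit{Sublevels.} Choose $\delta>0$ with $W(s)\geq m^{2}s^{2}/4$ for
$|s|\leq\delta$. Given $u\in X$, let $R\geq0$ be the least number such that
$|u|\leq\delta$ for $r>R$. Then $\int_{r>R}u^{2}dx\leq CJ(u)$. If $R>0$, then
$|u(R)|=\delta$, and (\ref{rad}) gives $\delta^{2}R^{d-1}\leq CJ(u)$. Also
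$\int u^{2}r^{-2}dx\leq CJ(u)$: this is immediate if $\ell\neq0$, and for
$d\geq3$ it follows from Hardy's inequality
$\int u^{2}r^{-2}dx\leq C\int|\nabla u|^{2}dx$. Hence
$\int_{r<R}u^{2}dx\leq CR^{2}J(u)$. So a bound on $J(u)$ bounds $u$ in $L^{2}$,
and therefore in $X$. This proves (H1).

\textit{Semicontinuity.} Let $u_{n}\rightharpoonup u$ in $X$ and fix
$p\in(2,2^{\ast})$. Pass to a subsequence along which $\liminf N_{1}(u_{n})$ is
a limit and $u_{n}\to u$ in $L^{p}$ and a.e. By (W-i) and (W-ii), for each
$\varepsilon>0$ there is $C_{\varepsilon}$ with
$N(s)+\varepsilon s^{2}+C_{\varepsilon}|s|^{p}\geq0$. Fatou's lemma applied to
this function gives
\[
N_{1}(u)\leq\liminf N_{1}(u_{n})+\varepsilon\sup_{n}\|u_{n}\|_{L^{2}}^{2}.
\]
Letting $\varepsilon\to0$ we get (H2$'$).

\textit{Condition (\ref{hyl}).} As in \cite{BF}, let
$A_{R}=\{R\leq r\leq2R\}$ and
$u_{R}(x)=s_{0}(1-\operatorname{dist}(x,A_{R}))^{+}$. As $R\to\infty$,
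\[
J(u_{R})=W(s_{0})|A_{R}|+O(R^{d-1}),\qquad
K(u_{R})=\tfrac12s_{0}^{2}|A_{R}|+O(R^{d-1}).
\]
So the positive ratio $J(u_{R})/K(u_{R})$ tends to $2W(s_{0})/s_{0}^{2}<m^{2}$.
\end{pf}

By Remark \ref{ext}, for each $\sigma\in\Sigma$ there is a minimizer
$(u,\omega)$ with $0<\omega<m$. Replacing $u$ by $|u|$, we may assume $u\geq0$.
If $v\in C_{0}^{\infty}(\R^{d}\setminus\{0\})$ is radial, then $u$ is bounded on
the support of $v$, so $E_{\sigma}(u+tv)$ can be differentiated at $t=0$. This
gives
\begin{equation}
-u''-\frac{d-1}{r}u'+\frac{\ell^{2}}{r^{2}}u+W'(u)=\omega^{2}u
\qquad(r>0),\label{ode}
\end{equation}
first in the sense of distributions and then classically.

\medskip
\begin{pf}[Proof of Theorem \ref{thQ}]
By Proposition \ref{bdd} in the Appendix, $u$ is bounded, so
$|W'(u)|\leq Cu\in L^{2}$. By density, the equation
$-\Delta u+W'(u)=\omega^{2}u$ then holds weakly on all of $\R^{d}$. Thus
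$ue^{-i\omega t}$ solves (NKG).

Let $(\psi,\psi_{t})$ be any state of charge $\sigma$, and let $v\in X$ be the
Schwarz symmetrization of $|\psi|$. It is equimeasurable with $|\psi|$ and
satisfies $\|\nabla v\|_{L^{2}}\leq\|\nabla\psi\|_{L^{2}}$ \cite{LL}. Since
$\sigma\leq\|\psi\|_{L^{2}}\|\psi_{t}\|_{L^{2}}$, the energy of the state is at
least $E_{\sigma}(v)\geq E_{\sigma}(u)$.
\end{pf}

\section{Vortices}

Let $d=2$, let $\theta$ be the polar angle, and fix
$\ell\in\mathbb{Z}\setminus\{0\}$. The field
\begin{equation}
\psi(t,x)=u(r)e^{i(\ell\theta-\omega t)},\qquad u\in X,\label{vortex}
\end{equation}
has energy $E(u,\omega)$ and charge $H(u,\omega)$. Its angular momentum is
$\operatorname{Re}\int\partial_{\theta}\psi\,\overline{\partial_{t}\psi}\,dx
=-\ell H(u,\omega)$.

\begin{theorem}
Assume (W-i), (W-ii), (W-iii). For every $\sigma$ in a nonempty open set, (NKG)
has a vortex of the form (\ref{vortex}), with charge $\sigma$, $u\geq0$ and
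$0<\omega<m$, which is hylomorphic among the fields of that form.
\end{theorem}

\begin{pf}
Take the minimizer $(u,\omega)$ found in Section \ref{s:Q}. It is bounded,
because
\[
u(R)^{2}\leq2\int_{0}^{\infty}|uu'|\,dr
\leq\int_{0}^{\infty}\Big(u'^{2}+\frac{u^{2}}{r^{2}}\Big)r\,dr.
\]
Hence $\psi_{0}=ue^{i\ell\theta}\in H^{1}\cap L^{\infty}$ and
$W'(\psi_{0})\in L^{2}$. By (\ref{ode}), the equation
$-\Delta\psi_{0}+W'(\psi_{0})=\omega^{2}\psi_{0}$ holds away from the origin. By
density it holds weakly on $\R^{2}$.
\end{pf}

\section{The nonlinear Klein-Gordon-Maxwell equations}\label{s:M}

\subsection{Electrostatic standing waves}

Let $d=3$ and $q>0$. The system (NKGM) consists of the Euler-Lagrange equations
of the density
\[
\tfrac12|(\partial_{t}+iq\varphi)\psi|^{2}
-\tfrac12|(\nabla-iq\mathbf{A})\psi|^{2}-W(\psi)
+\tfrac12|\partial_{t}\mathbf{A}+\nabla\varphi|^{2}
-\tfrac12|\nabla\times\mathbf{A}|^{2}.
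\]
For electrostatic waves, that is $\psi=u(x)e^{-i\omega t}$,
$\varphi=\varphi(x)$ and $\mathbf{A}=0$, it reduces to
\begin{align}
-\Delta u+W'(u)&=(\omega-q\varphi)^{2}u,\label{matter}\\
-\Delta\varphi&=q(\omega-q\varphi)u^{2}.\label{gauss}
\end{align}
Keep $X$, $J$ and $L_{0}$ as in Section \ref{s:Q}, with $\ell=0$. The energy and
the charge are now
\[
E=J(u)+\frac12\int\big[|\nabla\varphi|^{2}+(\omega-q\varphi)^{2}u^{2}\big]dx,
\qquad H=\int(\omega-q\varphi)u^{2}dx.
\]
Let $\mathcal{D}=\mathcal{D}^{1,2}(\R^{3})$, with norm
$\|\nabla\varphi\|_{L^{2}}$. By Sobolev's inequality it embeds in $L^{6}$.

\subsection{Existence for small coupling}

\begin{theorem}\label{thM}
Assume (W-i), (W-ii), (W-iii). There are $q^{\ast}>0$ and nonempty open sets
$\Sigma_{q}$, $0<q<q^{\ast}$, such that for every $\sigma\in\Sigma_{q}$ the
system (\ref{matter}), (\ref{gauss}) has a solution $(u,\varphi,\omega)$ of
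charge $\sigma$, with $u\geq0$ and $0<\omega<m$. It is hylomorphic among the
triples in $X\times\mathcal{D}\times\R$ which satisfy (\ref{gauss}).
\end{theorem}

Following \cite{BF02,BF}, we eliminate $\varphi$ by solving (\ref{gauss}). The
facts in the next lemma are essentially known from those papers; we give a
short proof.

\begin{lemma}\label{red}
For $u\in X$, the only solution of (\ref{gauss}) in $\mathcal{D}$ is
$\varphi=\omega\Phi_{u}$, where $\Phi_{u}$ is the unique minimizer in
\begin{equation}
K_{q}(u):=\min_{\Phi\in\mathcal{D}}\ \frac12\int
\big[|\nabla\Phi|^{2}+(1-q\Phi)^{2}u^{2}\big]dx.\label{Kq}
\end{equation}
The function $\Phi_{u}$ is radial and $0\leq q\Phi_{u}\leq1$. The functional
\[
N_{0}(u):=K_{q}(u)-\frac12\int u^{2}dx=-\frac q2\int\Phi_{u}u^{2}dx
\]
is smooth and weakly continuous on $X$. Moreover, with $C$ independent of $q$,
\[
|N_{0}(u)|\leq Cq^{2}\|u\|_{L^{12/5}}^{4},\qquad
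K_{q}'(u)=(1-q\Phi_{u})^{2}u.
\]
\end{lemma}

\begin{pf}
Let $Y=L^{12/5}\cap L^{3}$. By the H\"older and Sobolev inequalities,
\[
T(u)=-\Delta+q^{2}u^{2}\in\mathcal{L}(\mathcal{D},\mathcal{D}'),\qquad
b(u)=qu^{2}\in\mathcal{D}'
\]
are continuous polynomials in $u\in Y$, and
$\|b(u)\|\leq Cq\|u\|_{L^{12/5}}^{2}$. By the Lax-Milgram theorem $T(u)$ is
invertible, with $\|T(u)^{-1}\|\leq1$.

Equation (\ref{gauss}) reads $T(u)\varphi=\omega b(u)$, and the functional in
(\ref{Kq}) is
$\frac12\langle T(u)\Phi,\Phi\rangle-\langle b(u),\Phi\rangle+\frac12\int u^{2}$.
Therefore
\[
\Phi_{u}=T(u)^{-1}b(u),\qquad
N_{0}(u)=-\tfrac12\langle b(u),T(u)^{-1}b(u)\rangle.
\]
This gives the formula and the bound for $N_{0}$. Since inversion is smooth,
$\Phi_{u}$ and $N_{0}(u)$ depend smoothly on $u\in Y$. As $X$ embeds compactly
in $Y$, $N_{0}$ is weakly continuous on $X$. The formula for $K_{q}'$ follows
from the chain rule, because the derivative in $\Phi$ vanishes at $\Phi_{u}$.

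Finally, neither rotating $\Phi$ nor truncating it to $[0,1/q]$ increases the
integral in (\ref{Kq}). By uniqueness, $\Phi_{u}$ is radial and
$0\leq q\Phi_{u}\leq1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thM}]
By Lemma \ref{red}, on the solutions of (\ref{gauss}) we have
$E=J(u)+\omega^{2}K_{q}(u)$ and $H=2\omega K_{q}(u)$. By Lemma \ref{hyp} there
is $\bar u$ with $0<J(\bar u)<\frac12m^{2}\int\bar u^{2}$. Since
$N_{0}(\bar u)=O(q^{2})$, condition (\ref{hyl}) holds for $K_{q}$ when $q$ is
less than some $q^{\ast}>0$. Conditions (H1), (H2$'$) and (H3) follow from
Lemmas \ref{hyp} and \ref{red}.

Remark \ref{ext} now gives the set $\Sigma_{q}$ and a minimizer $(u,\omega)$
with $0<\omega<m$. As $J$ and $K_{q}$ are unchanged when $u$ is replaced by
$|u|$, we may take $u\geq0$. Differentiating as for (\ref{ode}), we obtain
(\ref{matter}) away from the origin, with $\varphi=\omega\Phi_{u}$. Since
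$(\omega-q\varphi)^{2}\leq m^{2}$, Proposition \ref{bdd} shows that $u$ is
bounded. By density, (\ref{matter}) holds weakly on $\R^{3}$.
\end{pf}

\section{Appendix}

The following estimate, of Pohozaev type, takes the place of the growth
condition in the applications. It plays no role in Theorem \ref{main}.

\begin{proposition}\label{bdd}
Let $d\geq3$ and let $W\geq0$ be of class $C^{1}$. Let $u\in H^{1}(\R^{d})$ be
radial and $C^{2}$ for $r>0$, with $\int W(u)\,dx<\infty$. If
\[
-u''-\frac{d-1}{r}u'+W'(u)=V(r)u\quad(r>0),\qquad|V|\leq m^{2},
\]
then $u$ is bounded.
\end{proposition}

\begin{pf}
Let $R=1/(2m)$. By (\ref{rad}) it is enough to bound $u$ on $(0,R)$. For
$0<\varepsilon<R$ set
\[
P=\tfrac12u'^{2}-W(u),\qquad\rho(r)=\min(r/\varepsilon,1)^{d},\qquad
I=\int_{0}^{R}\rho\,\frac{u'^{2}}{r}\,dr.
\]
Then $I<\infty$, since $u\in H^{1}$. We have $P'=-(d-1)u'^{2}/r-Vuu'$,
$P\leq\frac12u'^{2}$ and $0\leq\rho'\leq d\rho/r$. As $d\geq3$, it follows that
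\[
(\rho P)'\leq-\frac12\rho\,\frac{u'^{2}}{r}+m^{2}\rho|uu'|
\leq-\frac14\rho\,\frac{u'^{2}}{r}+m^{4}\rho u^{2}r.
\]
Since $|P|r^{d-1}$ is integrable, $r_{k}^{d}P(r_{k})\to0$ along some sequence
$r_{k}\to0$. Integrating over $(r_{k},R)$ and letting $k\to\infty$, we get
\begin{equation}
I\leq4|P(R)|+4m^{4}\int_{0}^{R}\rho u^{2}r\,dr.\label{I}
\end{equation}
As $\rho$ is nondecreasing, the Cauchy-Schwarz inequality gives
$\rho(r)(u(r)-u(R))^{2}\leq R^{2}I/2$ for $r<R$. Hence
\begin{equation}
\rho u^{2}\leq2u(R)^{2}+R^{2}I\qquad\text{on }(0,R).\label{sup}
\end{equation}
Inserting (\ref{sup}) in (\ref{I}) yields
$I\leq4|P(R)|+m^{2}u(R)^{2}+I/8$. So $I$ is bounded independently of
$\varepsilon$, and we conclude by letting $\varepsilon\to0$ in (\ref{sup}).
\end{pf}

\end{document}
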